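\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the bottleneck theorem\\ for heavy-tailed First Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an infection spread from the root $s$ of a finite connected graph $G$, with i.i.d.~passage times that follow a power law of exponent $\alpha\in(1/2,1)$. Medvedev and Pete proved that the expected time to reach $k$ vertices is $O(k^{1/\alpha})$, uniformly in $G$, unless deleting a single edge leaves $s$ in a component with fewer than $k$ vertices, in which case it is infinite. We derive this theorem, with an explicit constant and a tail bound, from a one-line inequality for the square of the truncated infection time. No auxiliary process, conditioning or recursion is involved. We also show in one paragraph that the speed-up caused by one random edge at the root, which they proved for two models of random trees, takes place on every tree.
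\end{abstract}

\section{Introduction}\label{s.intro}

\subsection{Motivation and background}

First Passage Percolation \cite{HW}, known in epidemiology as the \emph{SI model}, describes how an infection or a piece of news travels through a network. Let $G=(V,E)$ be a finite connected graph with $n\geqslant2$ vertices and a root $s$, and let the edges carry independent copies $X_e$ of a nonnegative random variable $\xi$. The infection time of a vertex is the least total weight of a path joining it to $s$. We write $T_k$ for the first time at which at least $k$ vertices, including $s$, are infected. Contacts that come in bursts are modelled by \emph{power law weights},
\begin{equation}\label{e.pow}
\P(\xi>t)=1\wedge t^{-\alpha},\qquad t>0.
\end{equation}
(Placing the cutoff at $t_0$ instead of $1$ multiplies all times by $t_0$.) For $\alpha\in(1/2,1)$, one such weight has infinite mean, while the smaller of two has finite mean. One therefore expects $\E(T_k)$ to be finite exactly when no single edge can hold the infection back.

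Motivated by the simulations in \cite{HK}, Medvedev and Pete \cite{MP} proved this, together with a bound of order $k^{1/\alpha}$ that does not depend on the graph; see also the thesis \cite{M}. Their argument follows the infection in time, so it has to account for how long each edge has been trying to transmit. They pass to a shifted power law, whose residual waiting times increase with age. They then dominate the infection by a delayed process that uses two edges at a time, and dominate that by a further process in which one edge is as old as possible. Finally, an estimate on residual times gives the recursion $b_{k+1}\leqslant b_k+Cb_k^{1-\alpha}$ for the means, which they solve. We know of no other proof in the literature.

The proof below uses a family of subtrees that is fixed before the weights are sampled, so the ages of edges never enter. It has two antecedents. The first is the classical way of bounding moments of passage times by means of edge-disjoint paths, as in Cox and Durrett \cite{CD}; this is also how the cycle is treated in \cite{MP}. In our setting, edge-disjoint routes need not exist. As a substitute, we take one route and, for each of its edges, a replacement route that avoids this edge. This branching scheme, the second antecedent, is standard in graph algorithms, for instance in the fault-tolerant trees of \cite{CCFK}; see also \cite[Section~6.1]{KP}. Our observation is that it turns the square of the infection time into a sum of products of independent weights.

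\subsection{Results and outline}

Write $\CC(s,H)$ for the vertex set of the component of $s$ in a graph $H$, and put
\begin{equation}\label{e.kappa}
\kappa(G,s)=\min_{e\in E}|\CC(s,G\setminus e)|.
\end{equation}
The following is the main theorem of \cite{MP}, with an explicit constant. It is Theorem~1.1 there, and formula \eqref{e.kappa} for the threshold is their Lemma~1.2. (We use the numbering of the arXiv version.)

\begin{theorem}\label{t.main}
Let $G$ be a finite connected graph on $n$ vertices with root $s$, and let the weights follow \eqref{e.pow} with $\alpha\in(1/2,1)$.
\begin{enumerate}
\item[{\bf (1)}] If $1\leqslant k\leqslant\kappa(G,s)$, then
$$\E(T_k)\leqslant\frac{2\alpha}{2\alpha-1}\Big(\frac{k}{1-\alpha}\Big)^{1/\alpha}.$$
\item[{\bf (2)}] If $\kappa(G,s)<k\leqslant n$, then $\E(T_k)=\infty$.
\end{enumerate}
\end{theorem}

The whole proof is in Subsections~\ref{ss.lemma} and~\ref{ss.proof}, and it uses nothing beyond Markov's inequality. Section~\ref{s.two} motivates it on two examples and is not needed for it.

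Medvedev and Pete go on to show that one random edge at the root makes $\kappa$ a positive fraction of the volume. They do so for a critical Galton--Watson tree conditioned to be deep \cite[Theorem~1.3\,(2)]{MP}, by coupling with Kesten's infinite tree, and for the uniform spanning tree of the complete graph \cite[Theorem~1.4]{MP}, by Wilson's algorithm and P\'olya urns. It turns out that the law of the tree plays no role.

\begin{theorem}\label{t.edge}
Let $\TT$ be any tree on $n\geqslant2$ vertices with root $s$, and form $\TT_{+e}$ by adding a new edge $e$ from $s$ to a uniform random vertex. Then, for every $\delta\in(0,1/2)$,
$$\P\big(\kappa(\TT_{+e},s)>\delta n\big)\geqslant1-\delta.$$
The same holds if the vertex is uniform among those other than $s$.
\end{theorem}

Both of the results just quoted follow by conditioning on the tree. The remaining half of \cite[Theorem~1.3]{MP} says that $\kappa$ stays bounded without the extra edge. It also has a short proof, which does not need the finite variance assumed there.

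\begin{proposition}\label{p.GW}
Let $(p_m)_{m\geqslant0}$ be an offspring distribution with mean $1$ and $p_1<1$. Let $\TT^N$ be the corresponding Galton--Watson tree, with root $s$, conditioned to have height at least $N$. Then the variables $\kappa(\TT^N,s)$, $N\geqslant1$, are tight.
\end{proposition}

These two statements are proved in Section~\ref{s.trees}.

\subsection{Extensions and open questions}

For an integer $d\geqslant2$, let $\kappa_d(G,s)$ be the minimum of $|\CC(s,G\setminus F)|$ over all sets $F$ of fewer than $d$ edges. The upper bound in the next statement is outlined in \cite[Subsection~1.3]{MP}. We obtain it in Subsection~\ref{ss.d} by replacing the square with a $d$th power.

\begin{proposition}\label{p.d}
Let the weights follow \eqref{e.pow}. If $1/d<\alpha<1$ and $k\leqslant\kappa_d(G,s)$, then
$$\E(T_k)\leqslant\frac{d\alpha}{d\alpha-1}\Big(\frac{k}{1-\alpha}\Big)^{1/\alpha}.$$
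If $0<\alpha\leqslant1/(d-1)$ and $\kappa_d(G,s)<k\leqslant n$, then $\E(T_k)=\infty$.
\end{proposition}

Thus, for every $\alpha\in(0,1)$, the exact threshold is $\kappa_d(G,s)$ with $d=\lfloor1/\alpha\rfloor+1$.

We do not optimize the constants, so we leave aside the question, raised in \cite{MP}, of which graph is the slowest to infect. Nor do we revisit the results of that paper on near-critical Erd\H{o}s--R\'enyi graphs.

\subsection{Notation}

We write $x\wedge y=\min\{x,y\}$. Graphs may have loops and parallel edges. We denote by $\GC_k$ the set of subtrees of $G$ that contain $s$ and have exactly $k$ vertices. Each of them is identified with its set of $k-1$ edges.

\section{Two basic examples}\label{s.two}

Both examples are taken from \cite[Section~2]{MP}.

\subsection{The cycle}

On a cycle of length at least $2k$, the two paths of $k-1$ edges that leave $s$ in opposite directions are edge-disjoint members of $\GC_k$. Hence $T_k$ is at most the minimum of two independent sums. The tail of this minimum is the square of the tail of one sum, and this replaces $t^{-\alpha}$ by the integrable function $t^{-2\alpha}$.

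\subsection{The star}

Now take a star with $k\geqslant3$ leaves, rooted at its centre, so that $\kappa(G,s)=k$. Any two members of $\GC_k$ share an edge, and the previous argument fails. The square appears nonetheless: $T_k$ is the second largest weight, so $T_k>t$ requires \emph{some pair of distinct edges} to have weights above $t$, and $\P(T_k>t)\leqslant\binom k2t^{-2\alpha}$. We will see that on every graph, fewer than $k^2$ pairs of distinct edges suffice to control $T_k$.

The star also shows that the order $k^{1/\alpha}$ cannot be improved. Each weight exceeds $k^{1/\alpha}$ with probability $1/k$, so exactly two of them do with probability $\frac12(1-1/k)^{k-1}>1/6$. Therefore $\E(T_k)\geqslant k^{1/\alpha}/6$.

\section{General deterministic graphs}\label{s.determ}

\subsection{A preliminary lemma}\label{ss.lemma}

\begin{lemma}\label{l.square}
For any nonnegative weight distribution $\xi$, any $k\leqslant\kappa(G,s)$ and any $t>0$,
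$$\E\big((T_k\wedge t)^2\big)\leqslant\big((k-1)\,\E(\xi\wedge t)\big)^2.$$
\end{lemma}

\begin{proof}
Put $\tau=T_k\wedge t$ and $Y_e=X_e\wedge t$. All $k$ vertices of a tree $H\in\GC_k$ are infected by time $\sum_{e\in H}X_e$. Since $x\mapsto x\wedge t$ is increasing and subadditive on $[0,\infty)$,
\begin{equation}\label{e.tree}
\tau\leqslant\sum_{e\in H}Y_e\qquad\text{for every }H\in\GC_k.
\end{equation}
Without looking at the weights, fix a tree $A\in\GC_k$ and, for each $e\in A$, a tree $A_e\in\GC_k$ that does not contain $e$. This is possible because the component of $s$ in $G\setminus e$ has at least $k$ vertices. Applying \eqref{e.tree} to $A$ and then to each $A_e$ gives
\begin{equation}\label{e.key}
\tau^2\;\leqslant\;\sum_{e\in A}Y_e\,\tau\;\leqslant\;\sum_{e\in A}\sum_{f\in A_e}Y_eY_f.
\end{equation}
Each of the $(k-1)^2$ terms on the right has $e\neq f$, so by independence its expectation is $\big(\E(\xi\wedge t)\big)^2$.
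\end{proof}

\subsection{Proof of the main result}\label{ss.proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
{\bf (1)} By \eqref{e.pow}, we have $\E(\xi\wedge t)\leqslant\int_0^tu^{-\alpha}\,du=t^{1-\alpha}/(1-\alpha)$. Set $a=\big(k/(1-\alpha)\big)^{1/\alpha}$. Markov's inequality and Lemma~\ref{l.square} give, for all $t>0$,
\begin{equation}\label{e.tail}
\P(T_k>t)\leqslant\frac{\E\big((T_k\wedge t)^2\big)}{t^2}\leqslant\Big(\frac{k\,t^{-\alpha}}{1-\alpha}\Big)^2=\Big(\frac at\Big)^{2\alpha}.
\end{equation}
Since $2\alpha>1$, it follows that
$$\E(T_k)\leqslant a+\int_a^\infty\Big(\frac at\Big)^{2\alpha}dt=\frac{2\alpha}{2\alpha-1}\,a.$$

\noindent{\bf (2)} Let $e$ attain the minimum in \eqref{e.kappa}. Among any $k>\kappa(G,s)$ vertices, one lies outside $\CC(s,G\setminus e)$, and every path from $s$ to that vertex uses $e$. Hence $T_k\geqslant X_e$, which has infinite mean.
\end{proof}

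\subsection{Smaller exponents}\label{ss.d}

\begin{proof}[Proof of Proposition~\ref{p.d}]
We keep the notation $\tau$, $Y_e$ and $a$. If $k\leqslant\kappa_d(G,s)$, then for each set $F$ of fewer than $d$ edges we can fix a tree $A_F\in\GC_k$ that avoids $F$. Applying \eqref{e.tree} $d$ times, as in \eqref{e.key}, gives
$$\tau^d\leqslant\sum_{e_1\in A_\emptyset}\ \sum_{e_2\in A_{\{e_1\}}}\cdots\sum_{e_d\in A_{\{e_1,\dots,e_{d-1}\}}}Y_{e_1}\cdots Y_{e_d}.$$
There are $(k-1)^d$ terms, each involving $d$ distinct edges, so $\E(\tau^d)\leqslant\big(k\,\E(\xi\wedge t)\big)^d$. As in \eqref{e.tail}, we get $\P(T_k>t)\leqslant(a/t)^{d\alpha}$, and integration gives $\E(T_k)\leqslant a+a/(d\alpha-1)$ when $d\alpha>1$.

If $\kappa_d(G,s)<k\leqslant n$, let $F$ attain the minimum that defines $\kappa_d(G,s)$. The infection must cross an edge of $F$ to reach $k$ vertices, so $T_k\geqslant\min_{e\in F}X_e$. Thus $\P(T_k>t)\geqslant t^{-(d-1)\alpha}$ for $t\geqslant1$, and this is not integrable when $(d-1)\alpha\leqslant1$.
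\end{proof}

\section{Trees with and without an extra edge}\label{s.trees}

\subsection{Adding one random edge}

We use the familiar fact behind the centroid of a tree: the branches that contain more than half of the vertices form a chain.

\begin{proof}[Proof of Theorem~\ref{t.edge}]
For an edge $f$ of $\TT$, let $S_f=\CC(s,\TT\setminus f)$, and call $f$ \emph{bad} if $|S_f|\leqslant\delta n$. The complement of $S_f$ is the set of vertices descending from $f$, so any two such complements are nested or disjoint. For bad edges they have more than $n/2$ elements, and so they are nested. Consequently, the union $S$ of the sets $S_f$ over all bad $f$ is either empty or equal to one of these sets. In particular, $|S|\leqslant\delta n$.

Suppose that the random endpoint $v$ of $e$ lies outside $S$, and delete an edge $f$ from $\TT_{+e}$. If $f=e$, the graph stays connected. If $f$ is bad, it also stays connected, because $e$ joins $s\in S_f$ to $v\notin S_f$. In the remaining case, the component of $s$ contains $S_f$, which has more than $\delta n$ vertices. Hence
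$$\P\big(\kappa(\TT_{+e},s)\leqslant\delta n\big)\leqslant\P(v\in S)\leqslant\delta.$$
Since $S$ is empty or contains $s$, conditioning on $v\neq s$ cannot increase $\P(v\in S)$.
\end{proof}

The bound is sharp up to rounding. For a path rooted at one end, $\kappa(\TT_{+e},s)$ is uniform on $\{1,\dots,n\}$.

\subsection{Critical Galton--Watson trees}

The only outside fact needed here is the extinction theorem: a Galton--Watson tree with offspring mean $1$ and $p_1<1$ is almost surely finite \cite[Section~5.1]{LP}.

\begin{proof}[Proof of Proposition~\ref{p.GW}]
Let $\TT$ be the unconditioned tree, let $h(\TT)$ be its height, and put $q_N=\P(h(\TT)\geqslant N)$. Let $W_1,W_2,\dots$ be independent copies of its number of vertices. If $h(\TT)\geqslant N$, then the subtree of some child of $s$ has height at least $N-1$. Deleting the edge to this child shows that $\kappa(\TT,s)$ is at most one plus the total size of the subtrees of the other children. Given the number $m$ of children, these $m$ subtrees are independent copies of $\TT$. A union bound over the children therefore gives
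$$\P\big(\kappa(\TT,s)>K,\ h(\TT)\geqslant N\big)\leqslant q_{N-1}\sum_{m\geqslant1}mp_m\,\P(1+W_1+\dots+W_{m-1}>K).$$
By considering only the first child, we see that $q_N\geqslant(1-p_0)q_{N-1}$. Hence
$$\sup_{N\geqslant1}\P\big(\kappa(\TT^N,s)>K\big)\leqslant\frac1{1-p_0}\sum_{m\geqslant1}mp_m\,\P(1+W_1+\dots+W_{m-1}>K).$$
The $W_i$ are almost surely finite and $\sum_mmp_m=1$, so the right side tends to $0$ as $K\to\infty$, by dominated convergence.
\end{proof}

\end{document}
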